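\documentclass[10pt]{article}
\usepackage{amssymb,amsfonts,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\bc}{{\mathbf c}}
\newcommand{\bs}{{\mathbf s}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\sP}{{\mathsf P}}
\newcommand{\sV}{{\mathsf V}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\newcommand{\proof}{\noindent{\it Proof.} }
\newcommand{\qed}{\hfill$\square$\medskip}

\title{Sharp decoupling of modes for elastic waves\\
and hyperbolic systems in rough media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine the order to which the $P$ and $S$ waves of isotropic elasticity
decouple in a rough medium. If the Lam\'e parameters $\mu$ and $\lambda$ lie in
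the Zygmund classes $C^r_*$ and $C^\ell_*$, with $r>1$ and $\ell>0$, then the
$P\leftrightarrow S$ parts of the propagator gain $\min(1,r-1,\ell)$
derivatives. Examples show that both the gain and the range of Sobolev spaces on
which we obtain it are optimal. We also obtain the gain $\min(1,r-1)$ for second
order systems with $C^r_*$ coefficients that are diagonalizable with constant
multiplicities, or Hermitian with a spectral gap. For such systems this answers
a question of Brytik, de Hoop, Smith and Uhlmann.
\end{abstract}

\section{Introduction}
Let $n\ge2$. The subject of this paper is the Cauchy problem on $\R\times\R^n$,
\begin{equation}\label{CP}
\partial_t^2w+Lw=0\,,\qquad w|_{t=0}=f\,,\qquad \partial_tw|_{t=0}=g\,,
\end{equation}
whose solution we write as $w=\bc(t)f+\bs(t)g$. In the first instance $L$ is the
operator of isotropic elasticity,
\begin{equation}\label{Lame}
(Lw)_i=-\sum_{k=1}^n\partial_k\bigl(\mu(x)(\partial_kw_i+\partial_iw_k)\bigr)
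-\partial_i\bigl(\lambda(x)\dv w\bigr)\,,
\end{equation}
with $\inf\mu>0$ and $\inf(\lambda+\mu)>0$. Its principal symbol has the
eigenvalues $(\lambda+2\mu)|\xi|^2$ and $\mu|\xi|^2$. The eigenprojections are
the symbols of $\Pi_P=\Delta^{-1}\nabla\dv$ and $\Pi_S=I-\Pi_P$, which split a
wave into its pressure and shear modes. We write $L_{PS}=\Pi_PL\,\Pi_S$,
$\bc_{PS}=\Pi_P\bc\,\Pi_S$, and so on, and let $\bc_0,\bs_0$ be the propagators
of the decoupled operator $L_0=L_{PP}+L_{SS}$.

Brytik, de Hoop, Smith and Uhlmann (2011) proved that if
$\mu,\lambda\in C^{1,1}$, then $\bc-\bc_0$ maps $L^2$ to $H^1$ and $\bs-\bs_0$
maps $H^{-1}$ to $H^1$. In particular, a wave created by mode conversion is one
derivative smoother than the data. We find the exact relation between this gain
and the regularity of the medium. Suppose that
\begin{equation}\label{hyp}
\begin{gathered}
\mu\in C^r_*\,,\quad \lambda\in C^\ell_*\,,\qquad r>1\,,\quad \ell>0\,,\\
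\gamma=\min(1,r-1,\ell)\,,\qquad \kappa=\min(r,\ell)\,.
\end{gathered}
\end{equation}
We show in Theorem \ref{main} that
$$
\bc(t)-\bc_0(t):H^s(\R^n)\to H^{s+\gamma}(\R^n)\,,\qquad
-1-\kappa<s<1+\kappa-\gamma\,,
$$
with a corresponding result for $\bs(t)$. Thus $\lambda$ needs one derivative
less than $\mu$. A full derivative is gained when $\mu\in C^{1,1}$ and $\lambda$
is only Lipschitz, and even when $\mu\in C^2_*$ and $\lambda\in C^1_*$. When
both parameters are $C^{1,1}$, the estimate holds for $-3\le s\le2$ (Corollary
\ref{C11}). Theorem \ref{sharp} shows that, for every pair $(r,\ell)$, the
number $\gamma$ and both ends of the range of $s$ are best possible. It also
shows that for $\mu\in C^1$ there may be no gain.

The same authors asked when decoupling persists for general diagonalizable
systems with $C^{1,1}$ coefficients and eigenvalues of constant multiplicity.
We consider
\begin{equation}\label{general}
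L=\sum_{j,k=1}^nD_j\,a^{jk}(x)D_k\,,\qquad
a(x,\xi)=\sum_{j,k=1}^na^{jk}(x)\xi_j\xi_k\,,
\end{equation}
where the $a^{jk}$ are $m\times m$ matrices with entries in $C^r_*$, $r>1$. We
assume that $a(x,\xi)$ has real eigenvalues $\nu_1\le\dots\le\nu_m$, and that
for some $c>0$ and some set of indices $\cI$,
\begin{equation}\label{gap}
\nu_1\ge c|\xi|^2\,,\qquad |\nu_i-\nu_j|\ge c|\xi|^2\quad\text{for }
i\in\cI\,,\ j\notin\cI\,.
\end{equation}
To have a well posed problem, we assume in addition one of the following.
\begin{itemize}
\item[(H)] $(a^{jk})^*=a^{kj}$ for all $j,k$.
\item[(D)] $a(x,\xi)$ is diagonalizable, and any two of the $\nu_i$ either
coincide identically or differ everywhere by at least $c|\xi|^2$.
\end{itemize}
Let $\pi(x,\xi)$ be the spectral projection of $a(x,\xi)$ for the eigenvalues
$\nu_i$, $i\in\cI$, and let $\Pi=T_\pi$ be its paradifferential quantization.
Theorem \ref{systems} states that $[\Pi,\bc(t)]$ gains $\min(1,r-1)$
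derivatives. So for systems \eqref{general} the answer to the question is that
no further condition is needed. Case (H) allows crossings inside each group of
eigenvalues. It covers the separation of quasi-$P$ from quasi-$S$ waves in
anisotropic elasticity, whenever the largest speed stays apart from the others.

For smooth coefficients, decoupling to all orders goes back to Taylor (1975).
Stefanov, Uhlmann and Vasy (2021) give a detailed treatment of the Lam\'e
system, and Capoferri and Vassiliev (2022) construct pseudodifferential
projections that commute with a self-adjoint elliptic system modulo smoothing
operators. For rough coefficients, the closest result that we know is that of
Brytik et al.~(2011). They conjugate $L$ by $I+K$, with an explicit $K$ of order
$-1$, and then use the parametrix of Smith (1998). We take from them the plan
of conjugating, and the identity \eqref{divL} below.

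Our conjugation operator is allowed to depend on the time frequency. At a given
time frequency, the modes are carried by disjoint parts of the characteristic
set. Separating them by cutoffs, and using ellipticity in between, is a
classical device of microlocal analysis; for rough coefficients see Bony (1981).
Here it means that the modes interact only through frequencies of the
coefficients comparable to the frequency of the wave. No second order symbol
calculus, and no parametrix for the wave equation, is needed.

\bigskip
\noindent{\bf\Large Notation.}
\medskip

We write $D=-i\partial$ and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. Fix a smooth
radial $\varphi$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$, and
set $\psi(\xi)=\varphi(\xi)-\varphi(2\xi)$. Let $S_N=\varphi(D/N)$,
$\Delta_1=S_1$, and $\Delta_N=\psi(D/N)$ for dyadic $N\ge2$. The Zygmund class
$C^\rho_*$, $\rho>0$, has norm $\sup_NN^\rho\|\Delta_Nf\|_{L^\infty}$. It is the
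H\"older class $C^\rho$ if $\rho$ is not an integer, and strictly contains
$C^{\rho-1,1}$ otherwise. For a symbol $b(x,\xi)$ we set
$$
T_b=\sum_{N\ge2}(S_{N/16}b)(x,D)\,\Delta_N\,,
$$
where $S_{N/16}$ acts in $x$. An operator has order $k$ if it maps $H^{s+k}$ to
$H^s$ for all $s$.

We refer to \eqref{Lame}--\eqref{hyp} as the \emph{elastic case}, and to
\eqref{general}--\eqref{gap} with (H) or (D) as the \emph{general case}. In the
general case we put $\kappa=r$ and $\gamma=\min(1,r-1)$. In both cases $L$ has
the form \eqref{general} with coefficients in $C^\kappa_*$, and
$0<\gamma\le\min(1,\kappa)$. In the elastic case (H) holds, and we take
$\cI=\{n\}$, so that $\pi$ is the symbol of $\Pi_P$. We set
$$
(\tilde L,\Gamma)=(L_0,I)\ \text{ in the elastic case},\qquad
(\tilde L,\Gamma)=(L,\Pi)\ \text{ in the general case},
$$
and denote the propagators of $\tilde L$ by $\tilde\bc,\tilde\bs$.

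\section{The Conjugation Operator}
This section concerns waves of time frequency $\tau/h$, where $0<h\le1$ and
$\tau\in J=\{\frac14\le|\tau|\le4\}$. A family of operators depending on
$(h,\tau)$ is said to be $O(h^\alpha)$ if it is smooth in $\tau$, and each
$\tau$-derivative has norm at most $Ch^\alpha$ on $L^2$. Let
$\Lambda=\langle hD\rangle$, and
$$
\sP=\Lambda^{-1}(h^2L-\tau^2)\Lambda^{-1}\,,\qquad
\tilde\sP=\Lambda^{-1}(h^2\tilde L-\tau^2)\Lambda^{-1}\,.
$$

\begin{lemma}\label{conj}
There are families $K=O(h)$, $B=O(1)$ and $R=O(h^{1+\gamma})$ such that
\begin{equation}\label{conjid}
\tilde\sP\,\bigl(\Lambda\Gamma\Lambda^{-1}+K\bigr)=B\,\sP+R\,.
\end{equation}
\end{lemma}

We begin with a calculus. It is convenient to compactify the frequency variable
by the map $\zeta(\xi)=\xi/\langle\xi\rangle$, which has Lipschitz constant $1$.
With $Z=\zeta(hD)$,
\begin{equation}\label{Pform}
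\sP=\sum_{j,k}Z_j\,a^{jk}Z_k-\tau^2(1-|Z|^2)\,.
\end{equation}
If $X$ is one of $L^\infty$, $C^{0,\theta}$, $C^\rho_*$, let $S(X)$ be the space
of matrix symbols $b(x,\zeta,\tau)$ that are smooth functions of
$(\zeta,\tau)\in\{|\zeta|\le1\}\times J$ with values in $X$. After a smooth
periodic extension in $\zeta$, we can write
$b=\sum_{l\in\mathbb Z^n}b_l(x,\tau)e^{il\cdot\zeta}$, where each
$\|\partial_\tau^jb_l\|_X$ decreases rapidly in $l$. The left quantization of
$b$ is then
$$
\Op(b)=\sum_lb_l(x,\tau)\,e^{il\cdot Z}=O(1)\,.
$$
Two sets of points $(x,\zeta,\tau)$ are \emph{separated} if they are a positive
distance apart. \emph{Near} a set means on its $\epsilon$-neighborhood, for some
$\epsilon>0$. A \emph{cutoff} is a scalar symbol all of whose derivatives are
bounded. Given two separated sets, there is a cutoff equal to $1$ near the
first and to $0$ near the second.

\begin{lemma}\label{calc}
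Let $b_0\in S(L^\infty)$.

{\rm(a)} If $b_1\in S(C^{0,\theta})$, $0<\theta\le1$, then
$\Op(b_0)\Op(b_1)=\Op(b_0b_1)+O(h^\theta)$.

{\rm(b)} If $b_1,\dots,b_k\in S(C^\rho_*)$, $\rho>0$, and the supports of $b_0$
and $b_k$ are separated, then $\Op(b_0)\Op(b_1)\cdots\Op(b_k)=O(h^\rho)$.
\end{lemma}

\proof
Differentiation in $\tau$ preserves the hypotheses, so it is enough to bound
norms. Off the origin, the inverse Fourier transform of $\zeta_j(\xi)$ is
$O(|y|^{-n}\langle y\rangle^{-2})$. Schur's test gives
$\|[Z_j,f]\|\le Ch^\theta\|f\|_{C^{0,\theta}}$, and hence
$\|[e^{il\cdot Z},f]\|\le C|l|h^\theta\|f\|_{C^{0,\theta}}$. Summing the
Fourier series proves (a).

For (b), first let $k=1$, and let the supports be at distance at least
$4\epsilon$. Put $b_1^\flat=\varphi(hD_x/\epsilon)b_1$. Then $b_1-b_1^\flat$ is
$O(h^\rho)$ in $S(L^\infty)$, and $\Op(b_0)\Op(b_1^\flat)$ has the left symbol
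$$
(2\pi)^{-n}\iint e^{iy\cdot\eta}\,\varphi(\eta/\epsilon)\,
b_0\bigl(x,\zeta(\xi+\eta),\tau\bigr)\,
b_1\bigl(x-hy,\zeta(\xi),\tau\bigr)\,d\eta\,dy\,.
$$
The integrand vanishes for $|hy|<\epsilon$. Integrate by parts $2j$ times in
$\eta$. For fixed $(y,\eta)$, the new integrand is $|y|^{-2j}$ times a series of
products of a bounded function of $x$ and a bounded function of $\xi$, and this
series converges absolutely and uniformly. So the operator has norm
$O(h^{2j-n})$ for all large $j$.

For $k>1$, take a cutoff $e$ with $\supp e$ separated from $\supp b_0$, and
$\supp(1-e)$ separated from $\supp b_k$. Write $b_{k-1}=eb_{k-1}+(1-e)b_{k-1}$.
The first term is handled by induction, and the second by the case $k=1$.
\qed

The symbol of \eqref{Pform} is $p=a(x,\zeta)-\tau^2(1-|\zeta|^2)$. With
$\omega=\zeta/|\zeta|$, its eigenvalues are
$$
p_i=\bigl(\nu_i(x,\omega)+\tau^2\bigr)\bigl(|\zeta|^2-t_i^2\bigr)\,,\qquad
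t_i=|\tau|\bigl(\nu_i(x,\omega)+\tau^2\bigr)^{-1/2}\,.
$$
Let $\Sigma_1$ be the union of the sets $\{p_i=0\}$ over $i\in\cI$, let
$\Sigma_2$ be the union over $i\notin\cI$, and put $\Sigma=\Sigma_1\cup\Sigma_2$.
The $t_i$ are uniformly continuous, with values in a compact subset of $(0,1)$.
By \eqref{gap}, the sets $\Sigma_1$, $\Sigma_2$, $\{\zeta=0\}$ and
$\{|\zeta|=1\}$ are therefore mutually separated. Also, $|p_i|$ is bounded below
on any set separated from $\{p_i=0\}$. Fix cutoffs $q_1,q_2$, with $q_j=1$ near
$\Sigma_j$, whose supports are separated from each other and from
$\{\zeta=0\}$. Put $Q_j=\Op(q_j)$.

We write $F\equiv F'$ if $F-F'=B\sP$ for some $B=O(1)$. This relation is
preserved under multiplication on the left by $O(1)$ families.

\medskip
\noindent{\it Proof of Lemma \ref{conj} in the general case.}
Here $p\in S(C^{0,1})$. By \eqref{gap} and the contour integral formula, $\pi$
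and its $\xi$-derivatives are Lipschitz in $x$, uniformly for $|\xi|=1$. Lemma
\ref{calc}(a) gives
\begin{equation}\label{divide}
\Op(bp)=\Op(b)\,\sP+O(h)\equiv O(h)\,,\qquad b\in S(L^\infty)\,.
\end{equation}
In particular $\Op(e)\equiv O(h)$ if $e$ is a cutoff that vanishes near $\Sigma$.

Write $1=e_0+e_1+e_2$, where the cutoff $e_0$ vanishes near $\Sigma$, $\supp e_1$
is separated from $\supp(1-q_1)$, and $\supp e_2$ is separated from $\supp q_1$.
Since $q_1$ is scalar, $[\sP,Q_1]=O(h)$, and so $[\sP,Q_1]\Op(e_0)\equiv O(h^2)$.
By Lemma \ref{calc}(b), both $[\sP,Q_1]\Op(e_2)$ and $[\sP,I-Q_1]\Op(e_1)$ are
$O(h^r)$. Hence
\begin{equation}\label{PQ}
\sP Q_1\equiv[\sP,Q_1]\equiv O(h^{1+\gamma})\,.
\end{equation}

It remains to compare $Q_1$ with $\Pi$. Let $\chi(\zeta)$ be a cutoff, equal to
$1$ near $\Sigma$, with compact support in $0<|\zeta|<1$. Then
$I-\chi(Z)\equiv O(h)$. In $\Pi\Lambda^{-1}\chi(Z)$, only boundedly many terms
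of the sum defining $T_\pi$ occur. They have $N\approx1/h$, and replacing
$S_{N/16}\pi$ by $\pi$ in them costs $O(h)$. The output frequencies satisfy
$|h\xi|\le C$, and there $\Lambda$ agrees with the quantization of a cutoff. So
Lemma \ref{calc}(a) gives
$$
\Lambda\Pi\Lambda^{-1}\equiv\Lambda\Pi\Lambda^{-1}\chi(Z)+O(h)
=\Op(\chi\pi)+O(h)\,.
$$
Finally, $q_1-\chi\pi=bp$, where
$$
b=(q_1-\chi)\,\pi\,\bigl(p\pi+1-\pi\bigr)^{-1}
+q_1(1-\pi)\bigl(p(1-\pi)+\pi\bigr)^{-1}\,.
$$
This symbol is in $S(L^\infty)$, since $q_1-\chi$ vanishes near $\Sigma_1$, $q_1$
vanishes near $\Sigma_2$, and both vanish near $\zeta=0$. By \eqref{divide},
$Q_1\equiv\Lambda\Pi\Lambda^{-1}+K$ with $K=O(h)$. Together with \eqref{PQ},
this gives \eqref{conjid}.
\qed

\noindent{\it Proof of Lemma \ref{conj} in the elastic case.}
If $u$ is divergence free and $v$ is a gradient, then \eqref{Lame} gives
\begin{align}
\dv Lu&=-2\sum_{j,k}\partial_j\bigl((\partial_k\mu)\,\partial_ju_k\bigr)\,,
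\label{divL}\\
Lv&=-\nabla\bigl((\lambda+2\mu)\dv v\bigr)-2(\nabla\mu\cdot\nabla)v
+2(\dv v)\nabla\mu\,.\label{gradL}
\end{align}
So $V=L-L_0=L_{PS}+L_{SP}$ does not involve $\lambda$, and maps $H^1$ to $L^2$.
It follows that
$$
\sV=h^2\Lambda^{-1}V\Lambda^{-1}=O(h)\,,\qquad [\sP,\Pi_P]=[\sV,\Pi_P]=O(h)\,.
$$

We first show that, for any cutoff $e$ vanishing near $\Sigma_1$,
\begin{equation}\label{elliptic}
\Op(e)\,\Pi_P\equiv O(h^\gamma)\,.
\end{equation}
We have $p\pi=p_n\pi$, where $p_n=(\lambda+2\mu)|\zeta|^2-\tau^2(1-|\zeta|^2)$.
So $b=e/p_n\in S(L^\infty)$ satisfies $\Op(bp)\Pi_P=\Op(e)\Pi_P$. Let
$\theta=\gamma$ if $\gamma<1$, and $\theta=\frac12$ if $\gamma=1$. By Lemma
\ref{calc}(a), $E=\Op(bp)-\Op(b)\sP$ is $O(h^\theta)$, and
$$
\Op(e)\Pi_P=\Op(b)\sP\,\Pi_P+E\,\Pi_P\equiv E\,\Pi_P+O(h)\,.
$$
This proves \eqref{elliptic} with $\theta$ in place of $\gamma$. If $\gamma=1$,
take a cutoff $e'$ that equals $1$ near $\supp e$ and vanishes near $\Sigma_1$.
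Then $E\Op(1-e')=O(h^\kappa)$ by Lemma \ref{calc}(b), while
$E\Op(e')\Pi_P\equiv O(h^{2\theta})$ by what has just been proved. This gives
\eqref{elliptic}.

The same argument applies to $\Pi_S$ and $\Sigma_2$. Take $e=1-q_j$, and in the
second case take adjoints. We find $B_1,B_2=O(1)$ with
\begin{equation}\label{twosided}
\Pi_P=Q_1\Pi_P+B_1\sP+O(h^\gamma)\,,\qquad
\Pi_S=\Pi_SQ_2^*+\sP B_2+O(h^\gamma)\,.
\end{equation}

Next we claim that $Q_2^*\sV Q_1=O(h^r)$. Let $q_3$ be a cutoff that equals $1$
near $\supp q_2$, and vanishes near $\supp q_1$ and near $\zeta=0$. The
semiclassical calculus for smooth symbols with disjoint supports gives
$Q_2^*=Q_2^*\Op(q_3)+O(h^\infty)$; see Zworski (2012), Chapter 4. Now
$\sV=\Pi_P\mathsf M\,\Pi_S+\Pi_S\mathsf M\,\Pi_P$, where $\mathsf M$ is the part
of \eqref{Pform} that contains $\mu$. If $\chi(\zeta)$ vanishes near $0$ and
equals $1$ near $\supp q_1$, then
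$$
\Op(q_3)\Pi_P=\Op(q_3\pi)\,,\qquad \Pi_PQ_1=\Op(\chi\pi)Q_1+O(h^\infty)\,,
$$
and likewise for $\Pi_S$. As $\mu\in C^r_*$, the claim follows from Lemma
\ref{calc}(b).

We now substitute \eqref{twosided} on both sides of $\sV$. Each $O(h^\gamma)$
error is multiplied by $\sV=O(h)$, and $r\ge1+\gamma$, so
$$
\Pi_S\sV\,\Pi_P=\sP\,\bigl(B_2\sV Q_1\Pi_P\bigr)+\bigl(\Pi_S\sV B_1\bigr)\,\sP
+O(h^{1+\gamma})\,.
$$
Adding the adjoint, we get $\sV=\sP K+K^*\sP+O(h^{1+\gamma})$ with $K=O(h)$.
Since $\tilde\sP=\sP-\sV$ and $\sV K=O(h^2)$,
$$
\tilde\sP(I+K)=(I-K^*)\,\sP+O(h^{1+\gamma})\,.
$$
This is \eqref{conjid}.
\qed

\section{The Propagator and Decoupling of Modes}
We use two standard facts of paradifferential calculus; see Bony (1981) and
M\'etivier (2008), Chapters 5 and 6. First, let $b,b'$ be homogeneous in $\xi$
of degrees $k,k'$, and smooth on the sphere with values in $C^{0,\theta}$,
$0<\theta\le1$. Then $T_b$ has order $k$, and $T_bT_{b'}-T_{bb'}$ has order
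$k+k'-\theta$. Second, if $f\in C^\rho_*$, then
\begin{equation}\label{para}
f-T_f:H^\alpha\to H^\beta\qquad\text{if}\quad
\alpha>-\rho\,,\quad\beta<\rho\,,\quad\beta\le\alpha+\rho\,.
\end{equation}
In the general case, it follows that $L$ is the sum of $T_a$, an operator of
order $1$, and $\sum D_j(a^{jk}-T_{a^{jk}})D_k$. Since $a\pi=\pi a$, the
commutator $[T_a,T_\pi]$ has order $1$. Therefore
\begin{equation}\label{comm}
\tilde L\Gamma-\Gamma L:H^{\sigma-\gamma}\to H^{\sigma-2}\,,\qquad
1+\gamma-r<\sigma<1+r\,.
\end{equation}
This holds in the elastic case as well. There $V=[\Pi_P,[\Pi_P,L]]$, only the
part of $L$ containing $\mu$ contributes, and $\Pi_P-T_\pi$ is smoothing.

\begin{theorem}\label{wp}
There are $M>0$ and a scale of Hilbert spaces $\cH^\sigma$, $\sigma\in\R$, with
$\cH^\sigma=H^\sigma$ for $|\sigma|<1+\kappa$, such that for all $\sigma$ the map
$L+M:\cH^\sigma\to\cH^{\sigma-2}$ is an isomorphism, and
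$$
\bc(t):\cH^\sigma\to\cH^\sigma\,,\qquad \bs(t):\cH^{\sigma-1}\to\cH^\sigma
$$
are strongly continuous in $t$. These operators commute with $L$, and
$\partial_t\bs=\bc$, $\partial_t\bc=-L\bs$. The same holds for $\tilde L$, with
its own scale.
\end{theorem}

\proof
We first show that, for $M$ large and fixed,
\begin{equation}\label{iso}
L+M:H^\sigma\to H^{\sigma-2}\ \text{ is an isomorphism for }\ |\sigma-1|<\kappa\,.
\end{equation}
For $\sigma=1$ this follows from G\aa rding's inequality in case (H), and also
for $L_0$. In case (D), the symbol $a(x,\zeta)+1-|\zeta|^2$ has an inverse in
$S(C^{0,1})$. So Lemma \ref{calc}(a) shows that
$\Lambda^{-1}(h^2L+1)\Lambda^{-1}$ is invertible for small $h$. Now let
$\theta=\gamma/2$ and $1\le\sigma<1+\kappa$. By \eqref{para} and \eqref{comm},
$L-T_a$ and $L_0-T_a$ map $H^{\sigma-\theta}$ to $H^{\sigma-2}$. Also
$T_{a^{-1}}T_a-I$ has order $-\theta$. Thus $u\in H^{\sigma-\theta}$ and
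$(L+M)u\in H^{\sigma-2}$ imply $u\in H^\sigma$. Iteration gives \eqref{iso} for
$\sigma\ge1$, and the same argument for $L^*$ gives it for $\sigma\le1$.

Next, \eqref{CP} is well posed in $H^1\times L^2$. In case (H), and for $L_0$,
this follows from the spectral theorem. In case (D), put $v_0=\partial_tw$ and
$v_k=\partial_kw$. The problem is equivalent to the system
$$
\partial_tv_0=\sum_{j,k}\partial_j(a^{jk}v_k)\,,\qquad
\partial_tv_k=\partial_kv_0\,.
$$
Its symbol is similar to the direct sum of
$\left(\begin{smallmatrix}0&a\\ I&0\end{smallmatrix}\right)$ and a zero block.
So it is diagonalizable, with real, uniformly separated eigenvalues of constant
multiplicity. If $\varpi_j$ are its eigenprojections, then
$\sum\varpi_j^*\varpi_j$ is a uniformly positive symmetrizer, Lipschitz in $x$
and smooth in $\xi\ne0$. A first order system with Lipschitz coefficients and
such a symmetrizer is well posed in $L^2$; see M\'etivier (2008), \S7.1.

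By uniqueness, $G=(L+M)^{-1}$ commutes with $\bc$ and $\bs$, and
$\partial_t\bs=\bc$. For $|\sigma|\le1$ and $j\in\mathbb Z$, put
$\cH^{\sigma+2j}=G^jH^\sigma$. If $j<0$, this means the completion of $L^2$ in
the norm $\|G^{-j}f\|_{H^\sigma}$. Between consecutive integers these spaces
form a complex interpolation scale. By \eqref{iso}, they equal $H^\sigma$ for
$|\sigma|<1+\kappa$. Well-posedness gives the stated bounds on $\bc$ for
$\sigma=0,1$, and on $\bs$ for $\sigma=1$. The identity
$\bs=(M\bs-\partial_t\bc)G$ gives the bound on $\bs$ for $\sigma=0$. Conjugation
by $G$ extends the bounds to all integers, and interpolation to all $\sigma$.
\qed

We now localize in time frequency. Fix $t_0>0$, and an even
$\chi\in C_c^\infty(\R)$ equal to $1$ for $|t|\le t_0+3$. Let $u$ be the
solution of \eqref{CP}, and set
$$
u_1=\varphi(D_t)(\chi u)\,,\qquad u_N=\psi(D_t/N)(\chi u)\,,\qquad
\|(f,g)\|_s=\|f\|_{\cH^s}+\|g\|_{\cH^{s-1}}\,.
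$$

\begin{lemma}\label{dyadic}
For $s\in\R$ and dyadic $N\ge1$ there is a function $z$ such that
$(\partial_t^2+\tilde L)(\Gamma u_N-z)=0$ for $|t|\le t_0$, and on this interval
\begin{equation}\label{zbound}
\|z\|_{H^\sigma}+N^{-1}\|\partial_tz\|_{H^\sigma}
\le CN^{\sigma-s-\gamma}\|(f,g)\|_s\,,\qquad \gamma-1-\kappa<\sigma<1+\kappa\,.
\end{equation}
The constant is independent of $N$, $f$ and $g$.
\end{lemma}

\proof
{\it Step 1: localized solutions.}
For any $\psi_0\in C_c^\infty(\R\setminus0)$ and $\chi_0\in C_c^\infty(\R)$, and
all real $s,\sigma$,
\begin{equation}\label{loc}
\sup_{t\in\R}\|\psi_0(D_t/N)(\chi_0u)\|_{\cH^\sigma}\le CN^{\sigma-s}\|(f,g)\|_s\,.
\end{equation}
By interpolation in $s$ and in $\sigma$, we may take both to be integers. For
$\sigma=s-k$, $k\ge0$, use that $\partial_t^k(\chi_0u)$ is bounded in
$\cH^{s-k}$. To pass from $\sigma$ to $\sigma+2$, use
$$
L(\chi_0u)=-\partial_t^2(\chi_0u)+2\partial_t(\chi_0'u)-\chi_0''u\,.
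$$
The same identity bounds $u_1$ and $\partial_tu_1$ in every $\cH^\sigma$, so for
$N=1$ we can take $z=\Gamma u_1$. From now on let $N\ge2$ and $h=1/N$, and
normalize by $\|(f,g)\|_s=N^s$.

Choose $\phi\in C_c^\infty(-1,1)$ with $\hat\phi\ne0$ on $[-2,2]$, and put
$\phi_N(t)=N\phi(Nt)$. Fix an integer $j_0\ge\kappa+4$, and let
$$
v=\psi_0(D_t/N)(\chi u)\,,\qquad
\psi_0(\tau)=\frac{\psi(\tau)}{(i\tau)^{j_0}\hat\phi(\tau)}\,.
$$
Then $u_N=(h\partial_t)^{j_0}(\phi_N*v)$, and
$\|\partial_t^jv\|_{\cH^\sigma}\le CN^{\sigma+j}$ by \eqref{loc}. Consider
$$
E=(\partial_t^2+L)v=\psi_0(D_t/N)\bigl(2\partial_t(\chi'u)-\chi''u\bigr)\,.
$$
For $|t|\le t_0+2$ we have $E(t)=\int\beta(t')u(t')\,dt'$, where $\beta$ is
supported in $\supp\chi$ and each derivative of $\beta$ is $O(N^{-\infty})$.
Also $L^k\int\beta u\,dt'=(-1)^k\int\beta^{(2k)}u\,dt'$. So on this interval $E$
is $O(N^{-\infty})$ in every $\cH^\sigma$, and likewise $\partial_tE$. For all
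$t$, both are bounded by a power of $N$.

\smallskip
{\it Step 2: the energy estimate.}
Multiply the families $K,B,R$ of Lemma \ref{conj} by a function of $\tau$ that
is supported in $J$ and equals $1$ near $\supp\psi$. Then $K(hD_t)$, $B(hD_t)$
and $R(hD_t)$ are convolutions in $t$. Their operator valued kernels are bounded
by $C_jN\langle Nt\rangle^{-j}$ times $h$, $1$ and $h^{1+\gamma}$ respectively.
With $k=\Lambda^{-1}K(hD_t)\Lambda v$, the identity \eqref{conjid} gives
$$
(\partial_t^2+\tilde L)(\Gamma v+k)=F\,,\qquad
F=\Lambda B(hD_t)\Lambda^{-1}E+N^2\Lambda R(hD_t)\Lambda v\,.
$$
By Step 1, for $|t|\le t_0+1$,
$$
\|k\|_{H^1}\le C\,,\qquad
\|\Lambda^{-1}F\|_{L^2}+h\|\Lambda^{-1}\partial_tF\|_{L^2}\le CN^{1-\gamma}\,.
$$
Split $F=F_0+F_1$, where $F_0=S_NF$. Then $\|F_0\|_{L^2}$, $\|F_1\|_{H^{-1}}$ and
$\|\partial_tF_1\|_{H^{-1}}$ are all $O(N^{1-\gamma})$. We have
$$
\tilde L\int_0^t\tilde\bs(t-t')F_1(t')\,dt'
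=F_1(t)-\tilde\bc(t)F_1(0)-\int_0^t\tilde\bc(t-t')\,\partial_tF_1(t')\,dt'\,.
$$
So Theorem \ref{wp} shows that
$$
y=\int_0^t\tilde\bs(t-t')F(t')\,dt'-k\qquad\text{satisfies}\qquad
\|y\|_{H^1}\le CN^{1-\gamma}\,,\quad|t|\le t_0+1\,.
$$
By construction $(\partial_t^2+\tilde L)(\Gamma v-y)=0$.

\smallskip
{\it Step 3: other Sobolev norms.}
For $j\ge0$ and $|t|\le t_0$, let $z_j=(h\partial_t)^j(\phi_N*y)$, and put
$z=z_{j_0}$. Then $\Gamma u_N-z$ solves the homogeneous equation. We have
\begin{equation}\label{ladder}
\tilde Lz_j+N^2z_{j+2}=Y_j\,,\qquad
Y_j=(h\partial_t)^j\phi_N*\bigl((\tilde L\Gamma-\Gamma L)v+\Gamma E\bigr)\,.
\end{equation}
By \eqref{comm} and Step 1, $\|Y_j\|_{H^{\sigma-2}}\le CN^{\sigma-\gamma}$ for
$\sigma=1$ and for $1+\gamma-\kappa<\sigma<1+\kappa$. Consider the estimate
\begin{equation}\label{zj}
\|z_j\|_{H^\sigma}\le C_jN^{\sigma-\gamma}\,.
\end{equation}
By Step 2, it holds for $\sigma=1$ and all $j\ge0$. Solving \eqref{ladder} for
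$z_{j+2}$, we obtain it for $\sigma=-1$ and $j\ge2$. Interpolation gives it for
$|\sigma|\le1$ and $j\ge2$. If $1<\sigma<1+\kappa$, then \eqref{ladder} and
\eqref{iso} derive \eqref{zj} at $\sigma$ from \eqref{zj} at $\sigma-2$. If
$1+\gamma-\kappa<\sigma<1$, then \eqref{ladder} derives \eqref{zj} at $\sigma-2$
from \eqref{zj} at $\sigma$, with $j$ increased by $2$. Repeating these two
steps, we reach every $\sigma$ in the range \eqref{zbound}, for all $j\ge j_0$.
\qed

Summing over $N$ gives our two main results.

\begin{theorem}\label{main}
Let $L$ be given by \eqref{Lame}, and assume \eqref{hyp}. Then
\begin{align*}
\bc(t)-\bc_0(t)&:H^s\to H^{s+\gamma}\,,& -1-\kappa&<s<1+\kappa-\gamma\,,\\
\bs(t)-\bs_0(t)&:H^{s-1}\to H^{s+\gamma}\,,& -\kappa&<s<1+\kappa-\gamma\,,\\
\partial_t\bc(t)-\partial_t\bc_0(t)&:H^s\to H^{s-1+\gamma}\,,&
-\kappa&<s<1+\kappa-\gamma\,.
\end{align*}
These maps are strongly continuous in $t$, and uniformly bounded on bounded time
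intervals. Since $\bc_0$ and $\bs_0$ commute with $\Pi_P$, the same bounds hold
for $\bc_{PS}$, $\bs_{PS}$, $\partial_t\bc_{PS}$, and with $P$ and $S$ exchanged.
\end{theorem}

\begin{theorem}\label{systems}
Let $L$ be given by \eqref{general}, with coefficients in $C^r_*$, $r>1$. Assume
\eqref{gap}, and either {\rm(H)} or {\rm(D)}. Then $[\Pi,\bc(t)]$, $[\Pi,\bs(t)]$
and $[\Pi,\partial_t\bc(t)]$ have the three mapping properties listed in Theorem
\ref{main}, with $\kappa=r$ and $\gamma=\min(1,r-1)$.
\end{theorem}

\noindent{\it Proof of Theorems \ref{main} and \ref{systems}.}
Let $f$ be a Schwartz function and $g=0$. Then $u$ and $u_N$ are even in $t$,
and for $|t|\le t_0$,
$$
\Gamma\bc(t)f-\tilde\bc(t)\Gamma f=\sum_NW_N(t)f\,,\qquad
W_N(t)f=\Gamma u_N(t)-\tilde\bc(t)\Gamma u_N(0)\,.
$$
In Lemma \ref{dyadic} we may replace $z$ by its even part. Then
$W_N(t)f=z(t)-\tilde\bc(t)z(0)$, and Theorem \ref{wp} gives
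\begin{equation}\label{WN}
\|W_N(t)\|_{H^s\to H^\sigma}\le CN^{\sigma-s-\gamma}\,,\qquad
|s|<1+\kappa\,,\quad\gamma-1-\kappa<\sigma<1+\kappa\,.
\end{equation}
Fix $s$ with $-1-\kappa<s<1+\kappa-\gamma$. Apply \eqref{WN} at the four points
$(s\pm\epsilon,\,s+\gamma\pm\epsilon)$, with $\epsilon$ small. This gives
$$
\|\Delta_{N_2}W_N(t)\Delta_{N_1}\|_{H^s\to H^{s+\gamma}}\le
C\min\Bigl(\frac{N_1}N,\frac N{N_1}\Bigr)^{\epsilon}
\min\Bigl(\frac{N_2}N,\frac N{N_2}\Bigr)^{\epsilon}.
$$
By Schur's test, $\sum_NW_N(t)$ is bounded from $H^s$ to $H^{s+\gamma}$.

For the time derivative, we estimate $\partial_tz(t)-\partial_t\tilde\bc(t)z(0)$
in $H^{\sigma-1}$. This uses \eqref{zbound} at both $\sigma$ and $\sigma-1$, so
it requires $\gamma-\kappa<\sigma<1+\kappa$. For $\bs$, we take $f=0$ and $z$
odd, and estimate $z(t)-\tilde\bs(t)\partial_tz(0)$ in $H^\sigma$, for the same
$\sigma$. The summation is unchanged. Strong continuity holds on Schwartz data
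by Theorem \ref{wp}, and extends by density.
\qed

For $C^{1,1}$ parameters the endpoints can be included.

\begin{corollary}\label{C11}
If $\mu,\lambda\in C^{1,1}$, then $\bc(t)-\bc_0(t):H^s\to H^{s+1}$ for
$-3\le s\le2$, and $\bs(t)-\bs_0(t):H^{s-1}\to H^{s+1}$ for $-2\le s\le2$.
\end{corollary}

\proof
By \eqref{divL} and \eqref{gradL}, $V$ maps $H^2$ to $H^1$. If $u\in H^2$ and
$Lu\in H^1$, then $L\partial_ju\in L^2$, so $u\in H^3$. Hence $L+M$ and $L_0+M$
are isomorphisms from $H^3$ to $H^1$. Now
$$
(L_0+M)(\bc-\bc_0)=(\bc-\bc_0)(L+M)-V\bc+\bc_0V\,.
$$
The right side maps $H^2$ to $H^1$, so $\bc-\bc_0$ maps $H^2$ to $H^3$. The same
identity for $\bs$ shows that $\bs-\bs_0$ maps $H^1$ to $H^3$. These operators
are self-adjoint, so duality and interpolation give the remaining cases.
\qed

\section{Sharpness of the Results}
Say that $\bc_{PS}$ is of type $(s,\sigma)$ if, for some $t_0>0$, the maps
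$\bc_{PS}(t):H^s\to H^\sigma$ are uniformly bounded for $|t|\le t_0$. All
Lam\'e parameters in this section are bounded below by positive constants, so
$L\ge0$.

\begin{theorem}\label{sharp}
Let $r\ge1$, $\ell>0$, $\gamma=\min(1,r-1,\ell)$ and $\kappa=\min(r,\ell)$.

{\rm(a)} There are $\mu\in C^r_*\cap C^1$ and $\lambda\in C^\ell_*$, constant
outside a compact set, such that $\bc_{PS}$ is not of type $(s,s+\beta)$ for any
$s\in\R$ and $\beta>\gamma$.

{\rm(b)} If $r>1$, there are $\mu\in C^r_*$ and $\lambda\in C^\ell_*$ such that
$\bc_{PS}$ is not of type $(s,1+\kappa)$ for any $s\in\R$.
\end{theorem}

Part (b) shows that the upper limit on $s$ in Theorem \ref{main} is necessary.
Since $\bc_{SP}=\bc_{PS}^*$, so is the lower limit for $\bc-\bc_0$. Taking
$r=\ell$, we see that the gain in Theorem \ref{systems} is optimal, and, with
$r>2$, that the range for $\bc-\bc_0$ in Corollary \ref{C11} is optimal. That the
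gain cannot exceed $1$ was already remarked by Brytik et al.~(2011).

We reduce (a) to a local inequality which does not involve time.

\begin{lemma}\label{test}
In a medium with the regularity in {\rm(a)}, suppose that $\bc_{PS}$ is of type
$(s,\sigma)$ with $\sigma>s+\gamma$. Then there are $\beta\in(\gamma,2)$ and $C$
such that, for $N\ge1$ and $\omega=1+iN$,
\begin{equation}\label{testineq}
|\langle Lu,v\rangle|\le CN^{-1}\|(L+\omega^2)u\|_{H^{-\beta}}\,
\|(L+\bar\omega^2)v\|_{L^2}
\end{equation}
whenever $u=\Pi_Su$ and $v=\Pi_Pv$ lie in the domain of $L$.
\end{lemma}

\proof
By interpolation, the set of types is convex. It contains a segment of the line
$\sigma=s+\gamma$ with $(0,\gamma)$ and $(-\gamma,0)$ in its interior. This
follows from Theorem \ref{main} if $\gamma>0$, and from the energy estimate if
$\gamma=0$. So the set contains $(0,\beta)$ and $(-\beta,0)$ for $\beta$ slightly
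larger than $\gamma$. Hence $[\Pi_P,\bc(t)]=\bc_{PS}-\bc_{PS}^*$ maps
$H^{-\beta}$ to $L^2$, uniformly for small $t$.

The operators $\bc(t)=\cos t\sqrt L$ are bounded on $L^2$ and on
$H^{-\beta}=\cH^{-\beta}$, uniformly in $t\in\R$. Since $\bc(2t)=2\bc(t)^2-I$,
the norm of the commutator grows at most polynomially in $t$. Now
$$
G=(L+\omega^2)^{-1}=\omega^{-1}\int_0^\infty e^{-\omega t}\,\bc(t)\,dt\,,
$$
so $\|[\Pi_P,G]\|_{H^{-\beta}\to L^2}\le C/N$. It remains to observe that
$$
\bigl\langle[\Pi_P,G](L+\omega^2)u,\,(L+\bar\omega^2)v\bigr\rangle
=-\langle Lu,v\rangle\,.
$$
This gives \eqref{testineq}.
\qed

\noindent{\it Proof of Theorem \ref{sharp}{\rm(a)}.}
Choose smooth positive $\mu_0,\lambda_0$, constant outside a compact set, with
$$
\mu_0=\bigl(1+(2+x_1)^2\bigr)^{-1}\,,\qquad\lambda_0+2\mu_0=\tfrac12\,,\qquad
\text{for }|x|\le\tfrac1{10}\,.
$$
Let $\alpha=x_1+\frac12x_1^2$ and $\vartheta=x_1+x_2+\alpha$, so that
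$\mu_0|\nabla\vartheta|^2=1$ there. Fix a ball $U\subset\{|x|<\frac1{10}\}$, and
real $\chi,\chi_1\in C_c^\infty(U)$, with $\chi\not\equiv0$ and $\chi_1=1$ near
$\supp\chi$. We test \eqref{testineq} on
$$
u=N^{-1}(-\partial_2,\partial_1,0,\dots,0)\bigl(\chi e^{iN\vartheta}\bigr)\,,
\qquad v=\nabla\Phi\,,
$$
with $\Phi$ chosen below. In each case the medium near $\supp\chi$ is smooth and
depends only on $x_1$, with $\mu=\mu_0+O(N^{-1})$ and $\mu'=O(1)$. As $\dv u=0$,
$$
(Lu)_i=-\mu\Delta u_i-\sum_k(\partial_k\mu)(\partial_ku_i+\partial_iu_k)\,.
$$
So $(L+\omega^2)u=e^{iNx_2}F$, with $\|\partial_2^jF\|_{L^2}\le CN$ for $j\le2$.
It follows that
\begin{equation}\label{uquasi}
\|(L+\omega^2)u\|_{H^{-\beta}}\le CN^{1-\beta}\,,\qquad0\le\beta\le2\,.
\end{equation}
By \eqref{divL},
\begin{equation}\label{pair}
\langle Lu,v\rangle=-2\int\mu'\,\nabla u_1\cdot\nabla\bar\Phi\,dx\,.
\end{equation}
When $\mu=\mu_0$ and $\Phi=O(N^{-1})$, an integration by parts turns this into
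\begin{equation}\label{pair0}
\langle Lu,v\rangle=2iN^2\int\frac{\mu_0'}{\mu_0}\,\chi\,e^{iN\vartheta}\,
\bar\Phi\,dx+O(1)\,.
\end{equation}
Note that $\mu_0'<0$ on $U$.

\smallskip
{\it Case 1: $\gamma=1$.} Use the medium $\mu_0,\lambda_0$, and
$\Phi=N^{-1}\chi e^{iN\vartheta}$. Then $|\langle Lu,v\rangle|\ge cN$ and
$\|(L+\bar\omega^2)v\|_{L^2}\le CN^2$. This contradicts \eqref{testineq} for
$\beta>1$.

\smallskip
{\it Case 2: $\gamma=r-1<1$.} For $\epsilon>0$ fixed, take
$$
\mu=\mu_0+\epsilon N^{-r}\chi_1\cos N\alpha\,,\qquad\lambda=\lambda_0\,,\qquad
\Phi=N^{-1}\chi e^{iN(x_1+x_2)}\,.
$$
The perturbation has norm at most $C\epsilon$ in $C^r_*\cap C^1$. By
\eqref{gradL}, $\|(L+\bar\omega^2)v\|_{L^2}\le CN$. In \eqref{pair} we have
$\nabla u_1\cdot\nabla\bar\Phi=e^{iN\alpha}\bigl(-iN(3+x_1)\chi^2+O(1)\bigr)$,
where the factor in parentheses does not oscillate. Since $\alpha'\ne0$,
nonstationary phase gives
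$$
\langle Lu,v\rangle=\epsilon N^{2-r}\int(1+x_1)(3+x_1)\chi^2\,dx+O(N^{1-r})\,.
$$

\smallskip
{\it Case 3: $\gamma=\ell<1$.} Here a perturbation of $\lambda$ has a large
effect on $P$ waves. We therefore prescribe the wave and solve for the
coefficient, as in the examples of Colombini and Spagnolo (1989). Let
$\delta=\epsilon N^{-\ell}$, and define functions of $x_1$ by
$$
b=1+\delta\alpha'\cos N\alpha\,,\qquad
y=b^{-1/2}e^{i(Nx_1+\delta\sin N\alpha)}\,,\qquad
\frac1m=1+b^2-\frac{b^{1/2}(b^{-1/2})''}{N^2}\,.
$$
Then $y''+N^2(m^{-1}-1)y=0$, and the $j$-th derivative of $m-\frac12$ is
$O(\delta N^j)$. Take
$$
\mu=\mu_0\,,\qquad\lambda=\lambda_0+\chi_1\,(m-\tfrac12)\,,\qquad
\Phi=N^{-1}\chi\,e^{iNx_2}y\,.
$$
The perturbation has norm at most $C\epsilon$ in $C^\ell_*$. Near $\supp\chi$ we
have $\lambda+2\mu=m$ and $(m\Delta+N^2)(e^{iNx_2}y)=0$. So \eqref{gradL} again
gives $\|(L+\bar\omega^2)v\|_{L^2}\le CN$. Moreover
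$$
e^{iN(\vartheta-x_2)}\,\bar y=e^{iN\alpha}\bigl(1-i\delta\sin N\alpha
-\tfrac12\delta\alpha'\cos N\alpha\bigr)+O(\delta^2)\,.
$$
The nonoscillating term on the right is $\frac14\delta(1-x_1)$. By \eqref{pair0},
$$
\langle Lu,v\rangle=\frac{i\epsilon}2\,N^{1-\ell}
\int\frac{\mu_0'}{\mu_0}(1-x_1)\chi^2\,dx+O(N^{1-2\ell}+1)\,.
$$

\smallskip
In Cases 2 and 3 we have found, for all large $N$, a perturbation and test
functions supported in $U$ that satisfy \eqref{uquasi} and
$$
\|(L+\bar\omega^2)v\|_{L^2}\le CN\,,\qquad|\langle Lu,v\rangle|\ge cN^{1-\gamma}\,.
$$
For these, the constant in \eqref{testineq} must be at least
$c'N^{\beta-\gamma}$, where $c'>0$ does not depend on $N$ or on $\beta\in[0,2]$.
Carry this out in a sequence of disjoint balls $U_j$. Choose $\epsilon_j$ so that
the $j$-th perturbation has norm at most $2^{-j}/100$, and then choose
$N_j\ge j$ so large that $c_j'\log N_j\ge1$. Add all the perturbations to
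$\mu_0$ or $\lambda_0$. The resulting medium has the required regularity, and
since $L$ is local, \eqref{testineq} fails in it for every $\beta\in(\gamma,2)$.
\qed

\noindent{\it Proof of Theorem \ref{sharp}{\rm(b)}.}
The function $\Omega(x_1)=\sum_{j\ge1}2^{-\kappa j}\cos(2^jx_1)$ is in
$C^\kappa_*$, but is not in $H^\kappa$ on any interval. If $\ell<r$, let
$\lambda=C+\Omega$, and let $\mu(x_1)$ be smooth with bounded derivatives and
$\mu'>0$. If $r\le\ell$, let $\mu=C+\Omega$ and $\lambda=1$. In both cases
$m=\lambda+2\mu$ is not in $H^\kappa$ on any interval.

Suppose that $\bc_{PS}$ is of type $(s,1+\kappa)$, on $|t|\le t_0$. For real
divergence free $f\in C_c^\infty(\R^n)$ and real $\phi\in C_c^\infty(-t_0,t_0)$,
put $w=\int\phi(t)\bc(t)f\,dt$. Then $\dv w\in H^\kappa$. Fix $\sigma$ with
$\max(1,\kappa)<\sigma<1+\kappa$. By Theorem \ref{wp}, $w$ and $Lw$ are in
$H^\sigma$. Derivatives in $x'=(x_2,\dots,x_n)$ commute with $\bc(t)$, so all
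$x'$-derivatives of $w$ have the same properties. We may therefore restrict to
any line on which $x'$ is constant, with no loss of regularity.

Let $\Theta=\lambda\dv w+2\mu\,\partial_1w_1$ and $d=\sum_{k\ge2}\partial_kw_k$.
By \eqref{Lame},
$$
\partial_1\Theta=-(Lw)_1-\mu\sum_{k\ge2}\partial_k(\partial_kw_1+\partial_1w_k)
\in H^{\sigma-1}(\R)\,.
$$
So $\Theta$ and $d$ are in $H^\sigma(\R)$, and
$$
m\dv w=\Theta+2\mu d\,,\qquad m\,\partial_1w_1=\Theta-\lambda d\,.
$$
Put $y=\dv w$ if $\ell<r$, and $y=\partial_1w_1=\dv w-d$ if $r\le\ell$. In both
cases $y\in H^\kappa(\R)$ and $my\in H^\sigma(\R)$, so $y$ is continuous. Recall
that $H^\kappa\cap L^\infty$ is locally closed under products and under
composition with smooth functions. Near a point where $y\ne0$, the quotient
$m=my/y$ would thus be in $H^\kappa$. Hence $y=0$, for every $f$ and $\phi$.

If $r\le\ell$, this gives $\partial_1f_1=0$ for every $f$, which is false. If
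$\ell<r$, it gives $\dv\bc(t)f=0$ for $|t|<t_0$, and so $\dv Lf=0$. By
\eqref{divL}, $\int\mu'|\nabla f_1|^2\,dx=0$ for every $f$, which is also false.
\qed

\bigskip
\noindent{\Large\bf References}
\medskip

\noindent
Bony, J.-M.~(1981).
Calcul symbolique et propagation des singularit\'es pour les \'equations aux
d\'eriv\'ees partielles non lin\'eaires.
{\it Ann.~Sci.~\'Ecole Norm.~Sup.} 14:209--246.

\smallskip\noindent
Brytik, V., de Hoop, M.V., Smith, H.F., Uhlmann, G.~(2011).
Decoupling of modes for the elastic wave equation in media of limited smoothness.
{\it Comm.~Partial Differential Equations} 36:1683--1693. arXiv:1009.0933.

\smallskip\noindent
Capoferri, M., Vassiliev, D.~(2022).
Invariant subspaces of elliptic systems I: pseudodifferential projections;
II: spectral theory. arXiv:2103.14325, arXiv:2103.14334.

\smallskip\noindent
Colombini, F., Spagnolo, S.~(1989).
Some examples of hyperbolic equations without local solvability.
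{\it Ann.~Sci.~\'Ecole Norm.~Sup.} 22:109--125.

\smallskip\noindent
M\'etivier, G.~(2008).
{\it Para-differential Calculus and Applications to the Cauchy Problem for
Nonlinear Systems}. Pisa: Edizioni della Normale.

\smallskip\noindent
Smith, H.F.~(1998).
A parametrix construction for wave equations with $C^{1,1}$ coefficients.
{\it Ann.~Inst.~Fourier} 48:797--835.

\smallskip\noindent
Stefanov, P., Uhlmann, G., Vasy, A.~(2021).
The transmission problem in linear isotropic elasticity.
{\it Pure Appl.~Anal.} 3:109--161. arXiv:1904.03842.

\smallskip\noindent
Taylor, M.~(1975).
Reflection of singularities of solutions to systems of differential equations.
{\it Comm.~Pure Appl.~Math.} 28:457--478.

\smallskip\noindent
Zworski, M.~(2012).
{\it Semiclassical Analysis}. Providence: American Mathematical Society.

\end{document}
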